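\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\need}{\mathsf{need}}
\newcommand{\ddim}{\mathsf{ddim}}
\newcommand{\ndim}{\mathsf{ndim}}
\newcommand{\rk}{\mathsf{rk}_+}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The Minimal Dimension of Deterministic Counter Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A counter net is a finite automaton with counters that must stay non-negative
and cannot be tested for zero. We study the problem of recognising the language
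of a given net with as few counters as possible. This problem is undecidable for
nondeterministic nets. For deterministic nets, it was known how to decide whether
zero counters suffice.

We show that every deterministic counter net can be effectively transformed into
an equivalent deterministic net of minimum dimension, and that deciding minimality
is Ackermann-hard. The algorithm rests on a tree-shaped version of the
Kosaraju--Lambert--Mayr decomposition, which a finite automaton can follow online.

We also show that if the smaller net may be nondeterministic, then the problem is
at least as hard as Hilbert's tenth problem over the rationals, already for
deterministic inputs with one state. A negative solution of the latter problem has
recently been announced.
\end{abstract}

\section{Introduction}

A \emph{$k$-dimensional Counter Net} ($k$-CN) is a Vector Addition System with
States (VASS) with $k$ counters, whose transitions read letters and which accepts
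by final state. The dimension $k$ governs both the cost of analysing such a net
and its expressive power. It is therefore natural to ask how many counters a given
language needs, and whether a net with that many counters can be found.

Almagor, Avni, Sinclair-Banks, and Yeshurun~\cite{AASY} studied this question and
proved that dimension-minimality is undecidable for nondeterministic nets. For
deterministic nets ($k$-DCNs) they showed that regularity is decidable, which is
the case of target dimension $0$. To our knowledge, no algorithm was known for any
positive target dimension, even for deciding whether a $2$-DCN is equivalent to a
$1$-DCN. Equivalence of DCNs is decidable~\cite{CH}, so a smaller net can be found
by enumeration if there is one. The difficulty is to rule out all smaller nets,
whose states and counters need not resemble those of the input.

\begin{example}\label{xmp:intro}
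Consider the $4$-DCN whose initial state has the loops
\[
a:(1,0,1,2),\quad \bar a:(-1,0,-1,-2),\quad b:(0,1,2,1),\quad \bar b:(0,-1,-2,-1),
\]
and transitions $c_1:(0,0,-2,0)$ and $c_2:(0,0,0,-2)$ to a second state, which has
no outgoing transitions. Both states are accepting. In the initial state the
counters have the form $(x,y,x+2y,2x+y)$.

Deleting any counter changes the language. Yet three counters suffice. Store $x$,
$y$ and $x+y$, and keep the parities of $x$ and $y$ in the state. Allow $c_1$ for
free if $y$ is odd, and subtract $2$ from the third counter otherwise. Treat $c_2$
symmetrically. We show in Example~\ref{xmp:three} that no $2$-DCN is equivalent,
although the effects of the loops span only a plane. A nondeterministic net does
manage with two counters: on $c_1$ it subtracts either $2$ from $x$ or $1$ from
$y$, and symmetrically on $c_2$.
\end{example}

Thus there are two minimisation problems for a DCN, depending on whether
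determinism must be preserved. Our main result solves the first.

\begin{theorem}\label{thm:main}
Given a DCN, one can compute an equivalent DCN of minimum dimension.
\end{theorem}

The proof identifies the minimum as the number of colours in a finite colouring
problem. The objects to be coloured are the reasons for which the net refuses to
continue, and linear programming determines which of them can share a counter.
Deciding minimality is Ackermann-hard (Theorem~\ref{thm:hard}), whereas regularity
is in \textsf{EXPSPACE}~\cite{AASY}. The second minimisation problem turns out to
be arithmetical.

\begin{theorem}\label{thm:h10}
Given a polynomial $p$ with integer coefficients, one can compute a one-state DCN
$\cD$ and a number $d$ such that $\cD$ is equivalent to a $d$-CN if and only if
$p$ has a rational zero.
\end{theorem}

A recent preprint~\cite{H10} states that the existence of a rational zero is
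undecidable. Given that result, so is the existence of an equivalent $d$-CN. None
of our proofs depends on the preprint.

Minimising the number of registers has been studied for several kinds of cost
register automata, with both positive~\cite{AR,BLR} and negative~\cite{AAS}
answers. There the registers are visible in the output, while a counter of a net
is observed only when it blocks a run. This brings in VASS reachability, and we
build on the decomposition of Mayr, Kosaraju, and
Lambert~\cite{Mayr,Kos,Lam}; see also~\cite{LS}. The closest technique is that of
Keskin and Meyer~\cite{KeM}, who decide regular separability of VASS languages by
decomposing two VASS together. We use two of their ideas: a finite automaton can
check intermediate counter values modulo a large number, and Lambert's pumping can
be made invisible to a given automaton. What is new in our decomposition is that
it is a single tree, that it can be followed online, and that all its branches can
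be pumped consistently. Theorem~\ref{thm:h10} rests on an analogue, for counter
nets, of Yannakakis's theorem relating extended formulations to non-negative
rank~\cite{Yan}. We combine it with Shitov's universality theorem~\cite{Shi}.

Sections~\ref{sec:prelim} and~\ref{sec:dim} contain the definitions. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:main}, Ackermann-hardness in
Section~\ref{sec:hard}, and Theorem~\ref{thm:h10} in Section~\ref{sec:nondet}.
Section~\ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $[k]=\{1,\dots,k\}$. Vectors are compared coordinatewise, and $\vec v[i]$ is
entry $i$ of $\vec v$. A \emph{$k$-CN} is a tuple
$\cA=\langle\Sigma,Q,Q_0,\delta,F\rangle$ with a finite alphabet $\Sigma$, a finite
set of states $Q$, initial and accepting states $Q_0,F\subseteq Q$, and a finite
set of transitions $\delta\subseteq Q\times\Sigma\times\bbZ^k\times Q$. The vector
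of a transition is its \emph{effect}, and $\|\cA\|$ is the least positive integer
bounding the absolute values of all entries of effects. The effect $\eff(\pi)$ of
a path $\pi$ is the sum of the effects of its transitions. A path is an
\emph{$\bbN$-run from $\vec x\in\bbN^k$} if $\vec x+\eff(\pi')\ge\vec 0$ for each of
its prefixes $\pi'$. The language $\lang(\cA)$ consists of the labels of the
$\bbN$-runs from $\vec 0$ that lead from $Q_0$ to $F$. Nets with the same language
are \emph{equivalent}.

A \emph{$k$-DCN} $\cD$ is a $k$-CN with one initial state $q_0$ and at most one
transition for each state and letter. We write $\eff_\cD(u)$ for the effect of the
path from $q_0$ labelled $u$. The word $u$ is \emph{legal} if this path exists and
is an $\bbN$-run from $\vec 0$.

For a path $\pi$ in a finite graph, $\#\pi$ is the vector that counts the
occurrences of each edge. A \emph{flow} between two vertices is an integer vector,
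possibly with negative entries, that satisfies the same conservation equations as
$\#\pi$ does for a path $\pi$ between them. Effects extend linearly to flows. A flow
from a vertex to itself is a \emph{circulation}, and it is \emph{positive} if all
its entries are. By Euler's theorem, a positive circulation of a strongly connected
graph equals $\#\gamma$ for a cycle $\gamma$ at any prescribed vertex. We abbreviate
``strongly connected component'' to SCC.

We use the coverability graph of Karp and Miller~\cite{KM} in the following form.
Given a finite graph with effects on its edges, an initial vertex $o$ and a
non-negative vector $\vec c$, one can compute a finite graph whose nodes are pairs
$(o',\vec c')$, where $\vec c'$ has entries in $\bbN\cup\{\omega\}$. Its initial node
is $(o,\vec c)$, and it has two properties.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item An edge $t$ from $o'$ to $o''$ labels exactly one edge leaving $(o',\vec c')$
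if $\vec c'+\eff(t)\ge\vec 0$, and none otherwise. That edge leads to $o''$ with the
vector $\vec c'+\eff(t)$, in which some entries may have been replaced by $\omega$.
\item For each node $(o',\vec c')$ and each $m\ge1$, some $\bbN$-run of length
$O(m)$ from $(o,\vec c)$ reaches $o'$ with counters that agree with the finite
entries of $\vec c'$ and are at least $m$ elsewhere.
\end{enumerate}
The length bound in (K2) comes from the usual induction. A new $\omega$ is realised
by repeating a fixed path $m$ times, which costs $O(m)$ on the earlier
$\omega$-entries.

\section{Dimension and Local Correctness}\label{sec:dim}

\begin{definition}[Dimension of a Language]
For the language $L$ of a DCN, $\ddim(L)$ is the least $d$ such that a $d$-DCN
recognises $L$, and $\ndim(L)$ is the least $d$ such that a $d$-CN recognises $L$.
\end{definition}

\begin{remark}[Compositeness]
In the terminology of~\cite{AASY}, a net for $L$ is $(d,1)$-composite exactly when
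$\ndim(L)\le d$. The language of a DCN is the intersection of the languages of its
projections to single counters~\cite{AASY}. By taking products, $L$ is therefore an
intersection of $n$ languages of $d$-DCNs exactly when $\ddim(L)\le dn$. So
Theorem~\ref{thm:main} also decides $(d,n)$-compositeness with deterministic factors.
\end{remark}

A \emph{guarded} $d$-DCN has counters that range over $\bbZ$ and start at $\vec 0$.
Each transition carries a \emph{guard} $\vec c\in\bbZ^d$, and can be taken only if
the counters are at least $\vec c$ afterwards.

\begin{proposition}\label{prop:guard}
Every guarded $d$-DCN is equivalent to a $d$-DCN.
\end{proposition}
\begin{proof}
Keep the last guard $\vec c$ in the state, initially $\vec 0$, and store
$\vec x-\vec c$ in place of the counter vector $\vec x$. \qed
\end{proof}

Fix a $k$-DCN $\cD$ with language $L$. We assume $L\ne\emptyset$, since emptiness is
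decidable and $\ddim(\emptyset)=0$. A word is \emph{live} if it is a prefix of a word
in $L$. A \emph{completion} from a state $q$ is a word $z$ that labels a path from
$q$ to $F$. We write $\need_q(z)$ for the least vector from which this path is an
$\bbN$-run.

A number $R$ is a \emph{horizon} if for every state $q$ and completion $z$ from $q$
there is a completion $z_0$ from $q$ with $|z_0|<R$ and
$\need_q(z_0)\le\need_q(z)$. A horizon can be computed. Indeed, the configurations
that accept some word of length less than $j$ form an upward-closed set. These sets
increase with $j$, each is computable from the previous one, and they stabilise by
Dickson's lemma. Any number above a horizon is a horizon too. We fix a horizon $R$.

\begin{definition}[Local Correctness]
A DCN $\cN$ is \emph{locally correct} if $L\subseteq\lang(\cN)$ and $\cN$ rejects
every word $uz\notin L$ in which $u$ is live and $|z|\le R$.
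\end{definition}

\section{Minimising Deterministic Counter Nets}\label{sec:main}

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}

We first arrange the legal words of $\cD$ in a finite tree of strongly connected
graphs. Each branch records which counters have a prescribed value, and where.
Some branches end in a situation where $\cD$ refuses a short completion, although
it would accept that completion after a suitable change of the word. We call such
a situation a \emph{demand}.

Let $\cB$ be any DCN for $L$. A pumping argument shows that each demand is served by
one counter of $\cB$. By linear programming duality, this counter is a non-negative
combination of the values that counters of $\cD$ take at the prescribed places. Two
demands can be served by the same counter only if their combinations agree on the
common part of their branches, since $\cB$ cannot know which branch will follow.
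This gives a colouring of the demands by the counters of $\cB$.

Conversely, every such colouring yields a locally correct net with one counter per
colour. Finally, a locally correct net can be made equivalent to $\cD$ by adding
states only.

\subsection{Perfect Schemes}

Fix a bound $B\ge1$. The \emph{type} of $\vec x\in\bbN^k$ is the vector with entries
$\min(\vec x[i],B)$.

\begin{definition}[Scheme]
A \emph{scheme} for $\cD$ and $B$ is a finite rooted tree whose nodes are
\emph{components} and \emph{probes}. The root is a component, and probes are leaves.
\begin{itemize}
\item A component is a finite strongly connected graph, possibly without edges,
with a distinguished \emph{entry} vertex.
\item Each node is entered by a \emph{link}, and the link into the root is $e_0$.
Every other link starts at a vertex of the parent. A link between components is an
edge that ends at the entry of the child.
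\item Vertices are labelled by states of $\cD$, and the entry of the root by $q_0$.
Edges are labelled by transitions between the labels of their endpoints. The link
$e_0$ and the links into probes read no letter and have effect $\vec 0$.
\item A probe $\ell$ with branch $e_0C_1e_1\cdots C_ne_n$ has a type
$\vec b_\ell\in\{0,\dots,B\}^k$ and a set of \emph{marks}. A mark is a pair
$(e_h,i)$, where $i\in[k]$, with a value $m_\ell(e_h,i)\in\bbN$. The following marks
are \emph{compulsory}: $m_\ell(e_0,i)=0$ for all $i$, and
$m_\ell(e_n,i)=\vec b_\ell[i]$ whenever $\vec b_\ell[i]<B$.
\end{itemize}
\end{definition}

We always name the branch of the probe under discussion in this way. A \emph{path
to $\ell$} has the form $\pi=\pi_1e_1\cdots e_{n-1}\pi_n$, where $\pi_h$ leads within
$C_h$ from the entry to the source of $e_h$. Its \emph{profile} is given by
$\vec y_0=\vec 0$ and $\vec y_h=\eff(\pi_1e_1\cdots\pi_h)$. It \emph{satisfies} $\ell$
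if its label is legal, $\vec y_n$ has type $\vec b_\ell$, and
$\vec y_h[i]=m_\ell(e_h,i)$ for all marks of $\ell$.

A \emph{guide} for a scheme is a deterministic finite-state transducer that outputs
one edge for each input letter, such that on every legal word $u$ the output is a
path labelled $u$ that satisfies some probe.

The \emph{system} of $\ell$ has as unknowns vectors $\vec y_h\in\bbN^k$ and
non-negative flows $\phi_h$ of $C_h$ from the entry to the source of $e_h$. It
consists of the equations
\begin{equation}\label{eq:system}
\vec y_h=\vec y_{h-1}+\eff(e_{h-1})+\eff(\phi_h),\qquad
\vec y_h[i]=m_\ell(e_h,i)\ \text{ for all marks of }\ell,
\end{equation}
and the inequalities $\vec y_h+\eff(e_h)\ge\vec 0$ and $\vec y_n\ge\vec b_\ell$. Every
path that satisfies $\ell$ gives a solution. Let $V_C\subseteq\bbQ^k$ be the span of
the effects of the cycles of $C$. Counter $i$ is \emph{rigid} in $C$ if
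$\vec v[i]=0$ for all $\vec v\in V_C$.

\begin{definition}[Perfect Scheme]
A scheme is \emph{perfect} if the following hold.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item The system of each probe has a solution. All entries of the $\phi_h$, and all
unmarked $\vec y_h[i]$, are unbounded over its solutions.
\item One can assign a flow $\psi_e$ to each link $e\ne e_0$, and a vector
$\vec y_e\in\bbZ^k$ to each link $e$, so that \eqref{eq:system} holds for all probes
at once, with $\phi_h=\psi_{e_h}$ and $\vec y_h=\vec y_{e_h}$. Negative entries are
allowed.
\end{enumerate}
By (P2), all probes that mark $(e,i)$ give it the same value $m(e,i)$. Let $I_e$ be
the set of counters $i$ such that some probe marks $(e,i)$.
\begin{enumerate}[label=(P\arabic*),leftmargin=*,start=3]
\item If $e$ enters $C$ and $i\in I_e$ is rigid in $C$, then
$m(e,i)+\eff(e\pi)[i]\ge0$ for all paths $\pi$ of $C$ from the entry.
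\item If $e$ enters $C$, there is a cycle $\alpha_C$ of $C$ at the entry with the
following property. Each $i\in I_e$ that is not rigid in $C$ is strictly increased
by $\alpha_C$, and stays non-negative if it starts with the value
$m(e,i)+\eff(e)[i]$.
\item If $e$ leaves $C$, there is a cycle $\beta_e$ of $C$ at the source of $e$ with
the following property. Each $i\in I_e$ that is not rigid in $C$ is strictly
decreased by $\beta_e$, and stays non-negative if it ends with the value $m(e,i)$.
\end{enumerate}
\end{definition}

For a single probe these are the classical conditions of~\cite{Kos,Lam}. Here the
witnesses in (P2), (P4), and (P5) must be shared between probes.

\subsection{Constructing a Perfect Scheme}

\begin{theorem}\label{thm:decomp}
Given a DCN and a bound $B$, one can compute a perfect scheme together with a guide.
\end{theorem}
\begin{proof}
The \emph{SCC tree} of a graph with an initial vertex has one copy of an SCC for
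each sequence of edges between SCCs that leads to it from the initial SCC. Start
with the SCC tree of $\cD$. Attach to each vertex one probe of each type, with the
compulsory marks only. This scheme has an obvious guide. We repair violations of
(P1)--(P5) one at a time, while maintaining a guide.

\paragraph{The termination order.}
The \emph{rank} of a component is the pair (number of non-rigid counters, number of
edges). Order ranks lexicographically, and put two symbols $\mathsf p>\bullet$ below
all ranks. We encode a subtree entered by $e$ as a term. Its head is the rank of its
root, or $\mathsf p$ if the root is a probe. Its arguments are the terms of the
children, together with one constant $\bullet$ for each pair $(\ell,i)$ such that
$\ell$ is a probe of the subtree that does not mark $(e,i)$.

Dershowitz's recursive path ordering~\cite{Der} is a well-founded strict order
$\succ$ on terms of variable arity over a well-ordered set of symbols. It satisfies:
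\begin{enumerate}[label=(\roman*),leftmargin=*]
\item a term is greater than each of its arguments;
\item $f(S)\succ f(S')$ if the multiset $S'$ is obtained from $S$ by replacing one
or more terms by finitely many smaller terms, possibly none;
\item $f(S)\succ g(S')$ if $f>g$ and $f(S)\succ t$ for all $t\in S'$.
\end{enumerate}
By (iii), every subtree is greater than $\bullet$. So if a subtree is replaced by
finitely many smaller subtrees, then by (ii) every enclosing subtree becomes
smaller, however its number of $\bullet$ arguments changes. Deleting a probe is a
special case. Each repair below makes the scheme smaller, so the process terminates.

\paragraph{Unfolding a component.}
Let $H$ be the product of a component $C$ with a complete deterministic automaton
that reads edges of $C$. To \emph{unfold} $C$, replace it by the SCC tree of $H$. At
each new vertex attach copies of the subtrees that were attached at the
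corresponding vertex of $C$. Copies of probes inherit their marks, and the new links
are unmarked. The guide is adapted by also running the automaton.

Our automata will have an absorbing, non-initial \emph{overflow} state, and every SCC
of $H$ outside it will have smaller rank than $C$. The overflow components are
copies of $C$, with the same children as $C$. Suppose that we replace each overflow
subtree by finitely many copies, and that in each copy we delete a probe or replace
a child by finitely many smaller ones. By (ii), these copies are smaller than the
original subtree at $C$. By (i) and (iii), applied bottom-up, so is the whole
unfolded subtree.

We always use the first applicable repair in the following list. The tests and
bounds in the first four are computable by integer linear programming.

\paragraph{Repair 1: the system of $\ell$ has no solution.}
No path satisfies $\ell$, so we delete it.

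\paragraph{Repair 2: an unmarked $\vec y_h[i]$ is at most $M$ in the system of $\ell$.}
Then $h\ge1$. Replace the subtree entered by $e_h$ by copies numbered $0,\dots,M$. In
copy $r$, let $\ell$ mark $(e_h,i)$ with the value $r$. The guide chooses the copy
according to the value of counter $i$ modulo $M+1$. Each copy has one $\bullet$
fewer at its root.

\paragraph{Repair 3: an edge $t$ of $C$ has flow at most $M$ in the system of $\ell$.}
Unfold $C$ with the automaton that counts occurrences of $t$ and overflows at $M+1$.
The SCCs outside the overflow are copies of subgraphs of $C$ without $t$, so they
have smaller rank. No path that satisfies $\ell$ overflows, so we delete $\ell$ from
every overflow subtree.

\paragraph{Repair 4: (P2) fails.}
A system of linear equations without an integer solution has no solution modulo
some $N$. For a link $e$ and a residue vector $\vec r$ modulo $N$, consider the
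equations for the marks at $e$ and all the equations for links strictly below $e$.
Call $(e,\vec r)$ \emph{bad} if they have no solution modulo $N$ with
$\vec y_e\equiv\vec r$. Then $(e_0,\vec 0)$ is bad.

For each bad pair $(e,\vec r)$ we shrink or delete the subtree entered by $e$, in a
way that is harmless for paths that reach $e$ with effect $\vec r$ modulo $N$. We use
induction from the leaves. If $\vec r$ contradicts a mark at $e$, delete a probe with
that mark. Otherwise $e$ enters a component $C$. Once $\vec y_e$ is fixed, the
equations for different children of $C$ have disjoint unknowns. So there is a link
$e'$ leaving $C$ such that $(e',\vec r')$ is bad for every residue $\vec r'$ with
which these paths can reach $e'$. Replace the subtree entered by $e'$ by its shrunken
versions for all these $\vec r'$. The guide chooses among them by keeping the
counters modulo $N$. The repair is this construction for $(e_0,\vec 0)$.

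\paragraph{Repair 5: (P3) fails.}
Let $\ell$ mark $(e,i)$ and let $\pi$ violate the inequality. By (P1), $\pi$ is not
empty. Since $i$ is rigid, all paths from the entry to the end of $\pi$ have the same
effect on $i$. So no path that satisfies $\ell$ uses the last edge of $\pi$, and we
proceed as in Repair 3 with $M=0$.

\paragraph{Repair 6: (P4) or (P5) fails for $e$ and $C$.}
Let $I$ be the set of counters in $I_e$ that are not rigid in $C$. We may assume
$I\ne\emptyset$, as otherwise the empty cycle is a witness. For each $i\in I$ fix a
probe $\ell_i$ that marks $(e,i)$.

For (P4), let $G$ be the coverability graph of $C$ on the counters $I$, started at
the entry with the values $m(e,i)+\eff(e)[i]$. For (P5), first reverse the edges and
negate the effects, and start at the source of $e$ with the values $m(e,i)$. If some
node of $G$ has only $\omega$-entries, then the condition holds and we do nothing: to
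get the cycle, make all counters in $I$ large and return to the initial vertex.
Otherwise let $M$ be the largest finite entry in $G$.

Unfold $C$ with the following automaton. For each $i\in I$ it stores the effect on
$i$ of the path read so far, and it forgets $i$ permanently once this effect leaves
$[-M,M]$. It overflows when it has forgotten all of $I$. In an SCC outside the
overflow some $i\in I$ is stored, hence rigid, so the rank is smaller.

Let $\pi$ be a path of $C$ from the entry that overflows. For (P5), assume also that
it ends at the source of $e$. Feed $\pi$ to $G$, backwards in the case of (P5). If $G$
could read all of it, some counter would lie in $[0,M]$ at all visited nodes, and
would never be forgotten. Hence $G$ gets stuck, because some finite entry would
become negative. Let $i(\pi)$ be the least such counter. Finite entries are exact. So
the part in $C$ of a path that satisfies $\ell_{i(\pi)}$ cannot begin with $\pi$ in
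the case of (P4), and cannot equal $\pi$ in the case of (P5). In both cases a finite
automaton reading $\pi$ forwards can compute $i(\pi)$, as regular languages are
closed under reversal.

For (P4), replace each overflow subtree by copies indexed by $i\in I$, and delete
$\ell_i$ from copy $i$. For (P5), do the same to the child entered by $e$ in each
overflow subtree. The guide enters copy $i(\pi)$.

When no repair applies, the scheme is perfect. \qed
\end{proof}

\subsection{Pumping Arguments in Perfect Schemes}

A \emph{direction} for a probe $\ell$ is a tuple
$\vec v=(\vec v_1,\dots,\vec v_n)\in\prod_hV_{C_h}$ whose partial sums
$\bar{\vec v}_h=\vec v_1+\dots+\vec v_h$ satisfy $\bar{\vec v}_h[i]\ge0$ for all marks
$(e_h,i)$ of $\ell$.

Let $N$ exceed the values of all marks in the scheme. A path to $\ell$
\emph{resembles} $\ell$ if its profile agrees with the marks of $\ell$ modulo $N$. A
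finite automaton can check this property.

\begin{lemma}\label{lem:compare}
Suppose that $\pi^0$ satisfies $\ell$, and that $\pi$ resembles $\ell$ and has a legal
label. Then the vectors $\vec v_h=\eff(\pi_h)-\eff(\pi^0_h)$ form a direction, whose
partial sums are the differences of the two profiles.
\end{lemma}
\begin{proof}
The same path closes $\pi_h$ and $\pi^0_h$ into cycles, so $\vec v_h\in V_{C_h}$. A
non-negative integer that is congruent to $m<N$ modulo $N$ is at least $m$. \qed
\end{proof}

The next lemma is a converse: all directions can be realised, and the states of a
given net $\cB$ cannot tell them apart. Its essential feature is that the spaces $W_C$
do not depend on the probe.

\begin{lemma}\label{lem:pump}
Consider a perfect scheme and a $d$-DCN $\cB$ that has a transition for every state
and letter. For each component $C$ there is a subspace
$W_C\subseteq\bbQ^k\times\bbQ^d$, whose projection to $\bbQ^k$ is $V_C$, such that the
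following holds.

Let $\ell$ be a probe and $M,s\in\bbN$. For $j\in[s]$ and $h\in[n]$ let
$(\vec v^j_h,\vec g^j_h)\in W_{C_h}$, where each $\vec v^j$ is a direction for $\ell$.
Then there are $c>0$ and paths to $\ell$ with legal labels $u^0,\dots,u^s$ such that
the path of $u^0$ satisfies $\ell$, and for all $j\in[s]$:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\eff_\cD(u^j)[i]=m(e_n,i)$ if $\ell$ marks $(e_n,i)$ and
$\bar{\vec v}^j_n[i]=0$, and $\eff_\cD(u^j)[i]\ge M$ for all other $i$;
\item $u^j$ and $u^0$ lead $\cB$ to the same state, and
$\eff_\cB(u^j)=\eff_\cB(u^0)+c\sum_h\vec g^j_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first make the choices that are shared by all probes. Replace each $\alpha_C$ and
$\beta_e$ by a power that acts idempotently on the states of $\cB$. This preserves
(P4) and (P5).

Going down the tree, we fix for each component $C$ a state of $\cB$ in which $C$ is
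entered, beginning with the initial state at the root. In the product graph
$C\times\cB$, start at the entry with this state and read $\alpha_C$. Choose a bottom
SCC $K_C$ that is reachable from there. Every path of $C$ lifts to $K_C$, from any
vertex of $K_C$ above its start. So $K_C$ projects onto $C$. Choose a vertex of $K_C$
above the entry, called the \emph{hub}, and a cycle $\rho_C$ of $C$ such that
$\alpha_C\rho_C$ leads to the hub.

Let $W_C$ be the span of the joint effects, in $\cD$ and $\cB$, of the cycles of $K_C$.
Every cycle of $C$ has a power that lifts to a cycle of $K_C$, so $W_C$ projects onto
$V_C$. Fix a positive circulation $\kappa$ of $K_C$, and let $\kappa'$ be its
projection to $C$, which is positive as well. We need two facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Each positive circulation $\phi$ of $C$ has a multiple that is the projection
of a positive circulation of $K_C$. Indeed, for large $t$ we have
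$t\phi-\kappa'=\#\gamma$ for a cycle $\gamma$. If $\gamma^r$ lifts to a cycle
$\tilde\gamma$, then $r\kappa+\#\tilde\gamma$ projects to $rt\phi$.
\item For each link $e$ leaving $C$ there is a path $\sigma_e$ from the entry to the
source of $e$, such that $\psi_e-\#(\rho_C\sigma_e)$ is the projection of a
circulation $\zeta_e$ of $K_C$. Indeed, take any path $\sigma$ with these endpoints.
For large $t$ we have $\psi_e-\#(\rho_C\sigma)+t\kappa'=\#\gamma$ for a cycle $\gamma$
at the entry. Put $\sigma_e=\gamma\sigma$ and $\zeta_e=-t\kappa$.
\end{enumerate}
If $e$ leads to a component, we fix for it the state that $\cB$ reaches from the hub on
$\sigma_e\beta_ee$. This completes the shared choices.

Now fix $\ell$, and index the objects chosen for $C_h$ and $e_h$ by $h$. By (P1) and
Dickson's lemma, each unbounded unknown is increased between two comparable solutions
of the system of $\ell$. Summing the differences gives positive circulations
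$\hat\phi_h$ and vectors $\hat{\vec y}_h=\hat{\vec y}_{h-1}+\eff(\hat\phi_h)$, where
$\hat{\vec y}_h[i]$ is zero at the marks of $\ell$ and positive elsewhere. After
multiplying by a large number, we may assume that:
\begin{itemize}
\item $\hat\phi_h-\#\alpha_h-\#\beta_h$ is positive;
\item $\hat{\vec y}_{h-1}+\eff(\alpha_h)$ is positive on the counters that $\ell$ does
not mark at $e_{h-1}$;
\item $\hat{\vec y}_h-\eff(\beta_h)$ is positive on the counters that $\ell$ does not
mark at $e_h$.
\end{itemize}
By (F1) there are $a\ge1$ and cycles $\eta_h$ at the hubs such that $\#\eta_h$ is
positive and projects to $a(\hat\phi_h-\#\alpha_h-\#\beta_h)$.

Choose $c$ so that each $c(\vec v^j_h,\vec g^j_h)$ is the effect of a circulation
$\kappa^j_h$ of $K_{C_h}$, and each positive entry of each $c\bar{\vec v}^j_n$ is at
least $M$. Put $\kappa^0_h=0$ and $\vec v^0=\vec 0$. For a large $t_0$, all the
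circulations $\zeta_h+\kappa^j_h+t_0\#\eta_h$ are positive, so they are realised by
cycles $\gamma^j_h$ at the hubs. For $t>t_0$, consider the path to $\ell$ whose part
in $C_h$ is
\[
\alpha_h^{at}\ \rho_h\ \gamma^j_h\ \eta_h^{t-t_0}\ \sigma_h\ \beta_h^{at},
\]
where cycles of $K_{C_h}$ are projected to $C_h$. Let $u^j$ be its label. By
idempotence, $\cB$ enters each component in the state fixed for it, and reads
$\gamma^j_h$ from the hub. This gives (b). The edge count in $C_h$ is
$\psi_h+at\hat\phi_h$ plus the projection of $\kappa^j_h$, so the profile is
\[
\vec y_{e_h}+at\,\hat{\vec y}_h+c\,\bar{\vec v}^j_h .
\]
At a mark of $\ell$ this equals $m(e_h,i)+c\bar{\vec v}^j_h[i]\ge m(e_h,i)$, and
elsewhere it tends to infinity with $t$. For large $t$ this gives (a). It also shows
that the path of $u^0$ meets the marks and, by (P1), ends with type $\vec b_\ell$.

It remains to show that each counter $i$ stays non-negative in each $C_h$ for large
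$t$. If $i$ is rigid in $C_h$, then by (P1) the probe marks it at both $e_{h-1}$ and
$e_h$, or at neither. If it marks both, (P3) applies. In all other cases consider the
values of $i$ at the start, after $\alpha_h^{at}$, before $\beta_h^{at}$, and at the
end. Up to $O(1)$, they are $at$ times entry $i$ of
\[
\hat{\vec y}_{h-1},\qquad \hat{\vec y}_{h-1}+\eff(\alpha_h),\qquad
\hat{\vec y}_h-\eff(\beta_h),\qquad \hat{\vec y}_h .
\]
The two middle entries are positive, by our assumptions if $i$ is unmarked at the
respective link, and by (P4) or (P5) if it is marked. Between two consecutive points
the path repeats a fixed cycle, apart from pieces of bounded length. So the counter
stays above the smaller of the two values minus $O(1)$. This leaves only the block
$\alpha_h^{at}$ when $(e_{h-1},i)$ is marked, and the block $\beta_h^{at}$ when
$(e_h,i)$ is marked. These are covered by (P4) and (P5), because the profile is at
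least the value of the mark. \qed
\end{proof}

\subsection{Compatible Demands}

Let $T$ be a perfect scheme for $\cD$ and a bound $B\ge R\|\cD\|$. Suppose that a legal
word $u$ ends in state $q$ with counters of type $\vec b$, and that $z$ is a completion
from $q$ with $|z|\le R$. Then $uz\in L$ if and only if $\vec b\ge\need_q(z)$. As $R$ is
a horizon, $q$ and $\vec b$ also determine whether $u$ is live. Write $q_\ell$ for the
state in which the paths to $\ell$ end, and call $\ell$ \emph{live} if the paths that
satisfy it have live labels.

\begin{definition}[Demands]
A \emph{refusal} is a pair $(\ell,z)$ of a live probe and a completion $z$ from
$q_\ell$ with $|z|\le R$, such that the set
\[
J=\{i\in[k]\mid \vec b_\ell[i]<\need_{q_\ell}(z)[i]\}
\]
is not empty. A direction $\vec v$ for $\ell$ is a \emph{remedy} if
$\bar{\vec v}_n[i]>0$ for all $i\in J$. A \emph{demand} is a refusal that has a remedy.
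\end{definition}

Note that $\ell$ marks $(e_n,i)$ for every $i\in J$.

\begin{definition}[Compatibility]
A \emph{weighting} of a demand $(\ell,z)$ consists of vectors
$\vec\mu_1,\dots,\vec\mu_n\in\bbQ_{\ge0}^k$ such that $\vec\mu_h[i]=0$ unless $\ell$
marks $(e_h,i)$, and $\vec\mu_n[i]>0$ for some $i\in J$. Its \emph{rate} at $C_h$ is
the linear form $\vec x\mapsto(\vec\mu_h+\dots+\vec\mu_n)\cdot\vec x$ on $V_{C_h}$.

A set of demands is \emph{compatible} if its members can be given weightings such
that any two have the same rate at every component common to their branches. Let
$\chi(T)$ be the least number of compatible sets into which the demands can be
partitioned.
\end{definition}

Singletons are compatible, and compatibility is the feasibility of a system of
rational linear constraints. So $\chi(T)$ is computable.

\begin{lemma}\label{lem:lower}
If $T$ is perfect, then $\chi(T)\le\ddim(L)$.
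\end{lemma}
\begin{proof}
Let $\cB$ be a $d$-DCN for $L$, completed with a rejecting sink, and take the spaces
$W_C$ of Lemma~\ref{lem:pump}. Fix a demand $(\ell,z)$. A tuple
$(\vec v_h,\vec g_h)_h\in\prod_hW_{C_h}$ is a \emph{lifted remedy} if $\vec v$ is a
remedy. There is at least one. We claim that some counter $f\in[d]$ satisfies
$\sum_h\vec g_h[f]>0$ for all lifted remedies.

Otherwise, there is a finite non-empty list of lifted remedies that contains, for each
$f$, one with $\sum_h\vec g_h[f]\le0$. Apply Lemma~\ref{lem:pump} to this list with
$M=B$. Then $u^0$ is live and $u^0z\notin L$, while $u^jz\in L$ for all $j\ge1$ by (a).
So all these words $u^0,u^1,\dots$ are legal in $\cB$. They lead $\cB$ to the same state,
and $z$ is a completion from that state. Since $\cB$ rejects $u^0z$, some counter $f$
is too small for $z$ after $u^0$. It is large enough after each other $u^j$. By (b),
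$\sum_h\vec g^j_h[f]>0$ for all $j\ge1$, a contradiction.

For the counter $f$ of the claim, the constraints
\[
\bar{\vec v}_h[i]\ge0\ \text{ at the marks of }\ell,\qquad
\bar{\vec v}_n[i]>0\ \text{ for } i\in J,\qquad \textstyle\sum_h\vec g_h[f]\le0
\]
have no solution in $\prod_hW_{C_h}$. Motzkin's transposition theorem~\cite{Sch} gives
a weighting $\vec\mu$ and a number $\nu\ge0$ such that
\[
\textstyle\nu\sum_h\vec g_h[f]=\sum_h\vec\mu_h\cdot\bar{\vec v}_h
\qquad\text{on all of }\prod_hW_{C_h}.
\]
The right-hand side is positive at a lifted remedy, so $\nu>0$, and we scale to
$\nu=1$. Consider tuples that vanish outside one component $C$. The identity says that
the rate at $C$ maps $\vec x$ to $\vec g[f]$ for every $(\vec x,\vec g)\in W_C$. Since
$W_C$ projects onto $V_C$, this rate depends only on $C$ and $f$. Hence the demands
that are assigned the same counter $f$ form a compatible set. \qed
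\end{proof}

Lemma~\ref{lem:lower} does not require a guide, so small schemes already give lower
bounds.

\begin{example}\label{xmp:three}
For the net of Example~\ref{xmp:intro}, take the initial state with its loops as the
only component. Attach probes $\ell_1,\ell_2,\ell_0$ of types $(0,B,B,B)$, $(B,0,B,B)$,
and $\vec 0$, with the compulsory marks. This scheme is perfect: use zero flows in
(P2), $ab$ in (P4), and $\bar a\bar b$ in (P5). The pairs $(\ell_1,\bar a)$,
$(\ell_2,\bar b)$, and $(\ell_0,c_1)$ are demands. On the effects of $a$ and $b$, their
rates have the signs $(+,0)$, $(0,+)$, and $(+,+)$, respectively. No two are
compatible, so three counters are necessary.
\end{example}

\begin{lemma}\label{lem:upper}
If $T$ is perfect and has a guide, then there is a locally correct $\chi(T)$-DCN.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:guard} it suffices to build a guarded net. It runs the guide,
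and accepts when the current vertex is labelled by an accepting state. It has one
counter $f_S$ for each set $S$ of an optimal partition.

Fix weightings that witness the compatibility of $S$, scaled by a common factor to be
integral. If a component $C$ is $C_h$ on the branch of some demand in $S$, choose one
such demand and put $\vec\lambda_C=\vec\mu_h+\dots+\vec\mu_n$. Otherwise put
$\vec\lambda_C=\vec 0$. An edge $t$ of $C$ adds $\vec\lambda_C\cdot\eff(t)$ to $f_S$, and
links add nothing.

Take any demand in $S$, with weighting $\vec\mu$. Let $\pi,\pi'$ be paths from the entry
of the root to the same vertex of a component $C_j$ on its branch, with profiles
$\vec y_h,\vec y'_h$ for $h<j$. Their effects within $C_h$ differ by a vector of
$V_{C_h}$, on which $\vec\lambda_{C_h}$ acts as the rate of $\vec\mu$. Therefore
\begin{equation}\label{eq:counter}
f_S(\pi)-f_S(\pi')=\sum_{h<j}\vec\mu_h\cdot(\vec y_h-\vec y'_h)
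+\sum_{h\ge j}\vec\mu_h\cdot\bigl(\eff(\pi)-\eff(\pi')\bigr).
\end{equation}
If $\pi$ has a legal label, then $\vec y_h\ge\vec 0$ and $\eff(\pi)\ge\vec 0$. Fixing one
$\pi'$ for each vertex, we see that $f_S$ is bounded from below on such paths. Once a
path has left all branches of demands in $S$, the counter no longer changes. So $f_S$
has a lower bound on all legal words, and we use it as the default guard.

For each probe $\ell$, fix a path $\pi^\ell$ that satisfies it, by Lemma~\ref{lem:pump}.
The net performs a test whenever the input read so far is $uz$, the path $\pi$ of the
guide on $u$ resembles $\ell$, and $(\ell,z)$ is a refusal:
\begin{itemize}
\item if $(\ell,z)$ is not a demand, the net blocks;
\item if $(\ell,z)$ is a demand in $S$, the net requires $f_S(\pi)>f_S(\pi^\ell)$.
\end{itemize}
Finite memory suffices to detect these situations and to store the last $R$ updates.
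So the tests can be expressed as guards.

Suppose that $uz$ is legal. Lemma~\ref{lem:compare}, applied to $\pi^\ell$ and $\pi$,
gives a direction $\vec v$. It is a remedy, because the counters in $J$ suffice for $z$
after $\pi$ but not after $\pi^\ell$. So $(\ell,z)$ is a demand, and
\eqref{eq:counter} gives $f_S(\pi)-f_S(\pi^\ell)=\sum_h\vec\mu_h\cdot\bar{\vec v}_h>0$.
Thus legal words pass all tests, and the net accepts all of $L$.

Suppose that $u$ is live, $|z|\le R$, and $uz\notin L$. The path $\pi$ of the guide on
$u$ satisfies a live probe $\ell$. If $z$ is not a completion from $q_\ell$, the net
rejects $uz$. Otherwise $(\ell,z)$ is a refusal, and its test fails: for a demand in
$S$, the paths $\pi$ and $\pi^\ell$ agree at all marks, so $f_S(\pi)=f_S(\pi^\ell)$ by
\eqref{eq:counter}. \qed
\end{proof}

\subsection{From Local Correctness to Equivalence}

A locally correct net may accept a word that stopped being live long before its end.
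We remove such errors in $k+1$ rounds.

\begin{lemma}\label{lem:local}
If there is a locally correct $d$-DCN, then $\ddim(L)\le d$.
\end{lemma}
\begin{proof}
Let $\cN$ be a locally correct $d$-DCN. By a product with the states of $\cD$, we may
assume that it accepts only words that are completions from $q_0$ in $\cD$. An
\emph{error} of $\cN$ is a word $w\in\lang(\cN)\setminus L$. An error is not legal in
$\cD$, so we can write it as $w=uaz$, where $u$ is its longest live prefix and $a$ is a
letter. The \emph{defect} of $w$ is the number of counters of $\cD$ that are below
$R\|\cD\|$ after some prefix of $w$ of length at least $|u|$.

We construct a $d$-DCN $\cN'$ with $L\subseteq\lang(\cN')\subseteq\lang(\cN)$, such that
for each error of $\cN'$ there is an error of $\cN$ with smaller defect. Then $\cN'$ is
again locally correct. Defects lie in $\{0,\dots,k\}$, so $k+1$ rounds leave no errors.

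Let $\cE$ be the product of $\cD$ and $\cN$, with $k+d$ counters. Live words are legal in
$\cE$. Theorem~\ref{thm:decomp} gives a perfect scheme with a guide for $\cE$ and the
bound $R\|\cE\|$. Take a DFA whose state after a word determines the set of probes
$\ell$ such that the word labels a path resembling $\ell$. The net $\cN'$ is the product
of $\cN$ with this DFA, restricted as follows. For a state $s$ of the product and a
letter $a$, let $X_{s,a}$ be the set of words $u$ that lead to $s$ and for which $ua$ is
live. If $X_{s,a}$ is empty, remove the $a$-transition from $s$. Otherwise require that
each counter $f$, before this transition, is at least
$\min\{\eff_\cN(u)[f]\mid u\in X_{s,a}\}$. Live words meet these requirements, so
$L\subseteq\lang(\cN')\subseteq\lang(\cN)$. Proposition~\ref{prop:guard} removes the guards.

Let $w=uaz$ be an error of $\cN'$, and let $u$ lead to $s$. Some path labelled $u$
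satisfies a probe $\ell$. Let $q$ be the state of $\cD$ after $ua$, and choose a
completion $z_0$ from $q$ with $|z_0|<R$ and $\need_q(z_0)\le\need_q(z)$. As $ua$ is not
live, $uaz_0\notin L$, so $\cN$ rejects $uaz_0$. There are two possible reasons.
\begin{enumerate}
\item In $\cN$, the word $az_0$ is not a completion from the state reached on $u$.
\item Some counter $f$ of $\cN$ is too small for $az_0$ after $u$. Then its value is below
$R\|\cE\|$, so $\ell$ marks it at $e_n$.
\end{enumerate}
Since $\cN'$ accepts $w$, there is a word $u^*\in X_{s,a}$, and in the second case we can
choose it with $\eff_\cN(u^*)[f]\le\eff_\cN(u)[f]$. It labels a path that resembles
$\ell$. Lemma~\ref{lem:compare} gives a direction $\vec v$ with
$\bar{\vec v}_n=\eff_\cE(u^*)-\eff_\cE(u)$. In the second case $\bar{\vec v}_n[f]\ge0$
because of the mark, so $\bar{\vec v}_n[f]=0$.

Apply Lemma~\ref{lem:pump} to $\vec v$, with a one-state $0$-DCN and a large $M$. We get
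a word $u'$ that is legal in $\cE$ and ends in the same state of $\cE$ as $u$ and $u^*$.
On counters that are marked at $e_n$ and on which $u$ and $u^*$ agree, $u'$ agrees with
both. All other counters are at least $M$. For large $M$ we conclude:
\begin{itemize}
\item $\cN$ accepts $u'az$, since $\eff_\cE(u')\ge\eff_\cE(u)$.
\item $u'a$ is live, since $\eff_\cE(u')\ge\eff_\cE(u^*)$.
\item $\cN$ rejects $u'az_0$, for the same reason as $uaz_0$. Hence $u'az_0\notin L$, and
so $u'az\notin L$ by the choice of $z_0$.
\end{itemize}
Thus $u'az$ is an error of $\cN$ whose longest live prefix extends $u'a$. Every counter
that contributes to its defect contributes to that of $w$. Finally, $u^*a$ is live and
$ua$ is not, so some completion of length at most $R$ is accepted by $\cD$ after $u^*$
but not after $u$. Hence some counter $i$ satisfies $\eff_\cD(u)[i]<R\|\cD\|$ and
$\eff_\cD(u)[i]<\eff_\cD(u^*)[i]$. It contributes to the defect of $w$. It is at least
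$M$ after $u'$, so for large $M$ it does not contribute to the defect of $u'az$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Compute a horizon $R$. By Theorem~\ref{thm:decomp}, compute a perfect scheme $T$ with a
guide, for $B=R\|\cD\|$. Lemmas~\ref{lem:lower}, \ref{lem:upper}, and~\ref{lem:local} give
\[
\ddim(L)=\chi(T),
\]
and the right-hand side is computable. Now enumerate the DCNs of this dimension until
one is equivalent to $\cD$, using the decidability of equivalence of DCNs~\cite{CH}. \qed

\section{Deterministic Minimality is Ackermann-Hard}\label{sec:hard}

\begin{theorem}\label{thm:hard}
It is Ackermann-hard to decide whether a given DCN has minimum dimension among the DCNs
equivalent to it.
\end{theorem}
\begin{proof}
Deciding whether a VASS with $k\ge2$ counters has a run from $(p,\vec 0)$ to
$(q,\vec 0)$ is Ackermann-hard~\cite{CO,Ler}. We turn the VASS into a $(k+1)$-DCN $\cD$ in
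which all states accept. Give each transition its own letter, and extend its effect
$\vec v$ to $(\vec v,\sum_i\vec v[i])$. Add a new initial state with loops $a_i$ and
$\bar a_i$ for $i\in[k]$. The loop $a_i$ adds $1$ to counter $i$ and $2$ to counter $k+1$,
and $\bar a_i$ has the opposite effect. A letter $\triangleright$ leads from this state
to $p$, with effect $\vec 0$. A letter $\$$ leads from $q$ to a new state without
outgoing transitions, and subtracts $1$ from counter $k+1$.

Before $\triangleright$, the last counter is twice the sum of the others. Between
$\triangleright$ and $\$$, it is their current sum plus their sum when $\triangleright$
was read. So the only transition that it alone can block is $\$$, and it does so only
after a run from $(p,\vec 0)$ to $(q,\vec 0)$. If there is no such run, the last counter
can be deleted.

Suppose that there is such a run, labelled $w$. Put $z={\triangleright}w\$$, take a
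horizon $R\ge|z|$, and let $B=R\|\cD\|$. Consider the scheme whose only component is the
initial state with its loops. Attach a probe $\ell_0$ of type $\vec 0$ and, for
$i\in[k]$, a probe $\ell_i$ whose type is $0$ at $i$ and $B$ elsewhere, all with the
compulsory marks only. Condition (P1) holds because $k\ge2$, and zero flows witness (P2).
No counter is rigid, and the cycles $a_1\cdots a_k$ and $\bar a_1\cdots\bar a_k$ witness
(P4) and (P5).

The pairs $(\ell_i,\bar a_i)$ and $(\ell_0,z)$ are refusals, with $J=\{i\}$ and
$J=\{k+1\}$, respectively. The effect of $a_1\cdots a_k$ is a remedy for each. Every rate
of $(\ell_i,\bar a_i)$ is positive on $\eff(a_i)$ and zero on $\eff(a_j)$ for $j\ne i$.
Every rate of $(\ell_0,z)$ is positive on all $\eff(a_j)$. So these $k+1$ demands are
pairwise incompatible, and $\cD$ has minimum dimension by Lemma~\ref{lem:lower}. \qed
\end{proof}

\section{Nondeterministic Minimisation and Hilbert's Tenth Problem}\label{sec:nondet}

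For a non-negative rational matrix $X$, let $\rk(X)$ be its \emph{non-negative rank over
$\bbQ$}: the least $d$ such that $X=YZ$ for non-negative rational matrices $Y$ with $d$
columns and $Z$ with $d$ rows. Equivalently, $X$ is a sum of $d$ non-negative rational
matrices of rank one. We show that this quantity occurs as the nondeterministic dimension
of a one-state DCN.

Call a non-negative integer matrix $X$ \emph{facial} if its rows are non-zero and pairwise
non-proportional, and for each row $i$ the columns that vanish in row $i$ span a
hyperplane of the column space. Let $X$ be facial with $k$ rows, and let $P$ be the cone
generated by its columns. The inequalities $\vec x[i]\ge0$ then define $k$ distinct facets
of $P$, which may have further facets.

Let $\vec s$ be the sum of all columns, and $\vec r_i$ the sum of those that vanish in row
$i$. The vector $\vec r_i$ lies in the relative interior of facet $i$. So we can compute
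an integer $t$ such that each $\vec h_i=t\vec r_i-\vec s$ has $\vec h_i[i]<0$ and satisfies
all the other facet inequalities of $P$. Let $\cD_X$ be the $k$-DCN with a single,
accepting state, which has one letter for each column of $X$ and one for each $\vec h_i$.
We name letters by their effects. The effect of a legal word lies in the column space and
satisfies all facet inequalities, so it lies in $P$.

\begin{theorem}\label{thm:rank}
If $X$ is facial, then $\ndim(\lang(\cD_X))=\rk(X)$.
\end{theorem}
\begin{proof}
Let $X=YZ$ with inner dimension $d$. Triangulate $P$ into simplicial cones spanned by
columns of $X$. Map each column used in the triangulation to the corresponding column of
$Z$, and extend linearly on each simplicial cone. This gives a continuous piecewise linear
map $\sigma\colon P\to\bbQ_{\ge0}^d$ with $Y\sigma(\vec x)=\vec x$. It is Lipschitz, and some
multiple $N\sigma$ sends integer points to integer points.

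Let $\cB$ be the one-state $d$-CN whose transitions on a letter $\vec a$ have the effects
\[
N\bigl(\sigma(\vec x+\vec a)-\sigma(\vec x)\bigr),\qquad\text{where }
\vec x,\ \vec x+\vec a\in P\cap\bbZ^k .
\]
These are bounded integer vectors, so there are finitely many. On a legal word of $\cD_X$,
the net $\cB$ can keep its counters equal to $N\sigma(\vec x)$, where $\vec x$ is the current
effect in $\cD_X$. Conversely, on every run of $\cB$ the counters $\vec c$ satisfy
$Y\vec c=N\vec x$, so $\vec c\ge\vec 0$ implies $\vec x\ge\vec 0$. Hence $\cB$ is equivalent
to $\cD_X$.

For the other inequality, let $\cB$ be any $d$-CN equivalent to $\cD=\cD_X$. By adding a
state, we may assume that it has one initial state. Its $\bbN$-runs lift to its coverability
graph $G$. An edge of $G$ has an effect $\eff_\cB$, and an effect $\eff_\cD$ given by its
letter. Let $C$ be an SCC of $G$ that contains a node $o$ visited by an accepting run.

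We claim that every non-negative circulation $\phi$ of $C$ with $\eff_\cB(\phi)\ge\vec 0$ has
$\eff_\cD(\phi)\ge\vec 0$. Take a cycle $\tau$ at $o$ that uses all edges of $C$, and a cycle
$\tau_m$ at $o$ with $\#\tau_m=\#\tau+m\phi$. Along $\tau_m^m$, the counters that are finite in
$C$ are tracked exactly by $G$, and the others never fall more than $O(m)$ below their
starting values. By (K2), a run of length $O(m)$ makes the latter large enough to execute
$\tau_m^m$ and then the remainder of the accepting run. The accepted word has effect
$m^2\eff_\cD(\phi)+O(m)$ in $\cD$. This is non-negative for all $m$, which proves the claim.

Apply Farkas' lemma~\cite{Sch} to the claim, once for each counter of $\cD$. We get a
non-negative rational $k\times d$ matrix $Y_C$ with $\eff_\cD(\gamma)\ge Y_C\,\eff_\cB(\gamma)$
for all cycles $\gamma$ of $C$. Write $\vec x$ and $\vec c$ for the current counters of $\cD$
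and $\cB$. Along any path inside $C$, each entry of the \emph{potential} $\vec x-Y_C\vec c$
decreases by at most a constant.

For each $m\ge1$ we now define a legal word $w_m$. It consists of as many \emph{rounds} as
$G$ has SCCs. A round contains, for each column $\vec g$ of $X$, a block
\[
\vec g^{\,n}\ \vec h_1^{t_1}\cdots\vec h_k^{t_k}.
\]
Here $n=m(l+1)$, where $l$ is the length of the word before the block, and each $t_i$ is as
large as legality allows. The letter $\vec h_i$ decreases only counter $i$, so
$\vec x[i]=O(1)$ after $\vec h_i^{t_i}$.

An accepting run of $\cB$ on $w_m$ spends a whole round inside one SCC $C$. Consider the block
of $\vec g$ in that round. At its start, the potential is $O(n/m)$ in absolute value. After
$\vec h_i^{t_i}$, entry $i$ of the potential is at most $\vec x[i]=O(1)$. The end of
$\vec g^{\,n}$ lies between these points, so there all entries of the potential are $O(n/m)$ in
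absolute value. There also $\vec x=n\vec g+O(n/m)$. Dividing by $n$, we find that $\vec g$ is
within $O(1/m)$ of the cone generated by the columns of $Y_C$.

The same $C$ occurs for infinitely many $m$. A finitely generated rational cone is closed, so
each column of $X$ is a non-negative rational combination of the $d$ columns of this $Y_C$.
Thus $\rk(X)\le d$. \qed
\end{proof}

The restriction to facial matrices loses nothing.

\begin{lemma}\label{lem:facial}
Given a non-zero non-negative rational matrix $X_0$, one can compute a facial matrix $X$ and a
number $r$ such that $\rk(X)=\rk(X_0)+4r$.
\end{lemma}
\begin{proof}
Scale $X_0$ to be integral, and delete zero rows and rows proportional to earlier ones. This
preserves $\rk$. Let $V$ be the column space. Choose integer vectors
$\vec w_1,\dots,\vec w_r\in V$ that include, for each row $i$, a basis of
$\{\vec v\in V\mid\vec v[i]=0\}$. We use the familiar matrix
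\[
S=\begin{pmatrix}1&0&1&0\\1&0&0&1\\0&1&1&0\\0&1&0&1\end{pmatrix}.
\]
Any three of its columns are independent, and the first two have the same sum as the last two.
A non-negative rank-one summand covers at most two of its eight positive entries, so
$\rk(S)=4$.

For each $\vec w=\vec w_j$ add four rows and four columns, which meet in a copy of $S$. In the
rows of $X_0$ the new columns are $\vec w^+,\vec 0,\vec w^-,\vec 0$, where $\vec w^+$ and
$\vec w^-$ are the positive and negative parts of $\vec w$. All other new entries are zero.
Call the result $X$. It is block triangular, so no non-negative rank-one summand meets two
diagonal blocks. This gives $\rk(X)\ge\rk(X_0)+4r$, and using one summand for each new column
gives equality.

The four columns added for $\vec w$, taken with the signs $+,+,-,-$, sum to $(\vec w,\vec 0)$.
So $X$ has rank $\dim V+3r$. An old row $i$ vanishes on at least three columns of each group,
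and on all four if $\vec w[i]=0$. A new row vanishes on all columns outside its group and on two
columns within it. In both cases the vanishing columns span a space of dimension
$\dim V+3r-1$. The rows are non-zero and pairwise non-proportional, so $X$ is facial. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:h10}.}
Shitov's universality theorem~\cite{Shi} computes, from an integer polynomial $f$, a
non-negative rational matrix $X_0$ and a number $d_0$ with the following property. The real
non-negative factorisations of $X_0$ of size $d_0$, up to reordering, correspond to the zeros of
$f$ in the unit cube, by a bijection that is given in both directions by rational functions
over $\bbQ$. In particular, $\rk(X_0)\le d_0$ if and only if $f$ has a rational zero in the unit
cube.

To pass from $p(x_1,\dots,x_n)$ to such a bounded question, we use a variant of the known trick
that makes rational Diophantine problems homogeneous (see~\cite{Smo}). Let
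$\tilde p(x_1,\dots,x_n,z)$ be the homogenisation of $p$, and put
\[
f=\tilde p(2y_1-1,\dots,2y_n-1,z)^2+(z^2+2v^2-1)^2 .
\]
A rational zero of $f$ has $z\ne0$, since $\sqrt2$ is irrational, and so yields a rational zero
of $p$. Conversely, the ellipse $z^2+2v^2=1$ has rational points in $[0,1]^2$ with arbitrarily
small $z>0$. So a rational zero $\vec x$ of $p$ yields a zero of $f$ in the unit cube, with
$y_i=(zx_i+1)/2$.

Apply Shitov's theorem to $f$ and Lemma~\ref{lem:facial} to $X_0$. By Theorem~\ref{thm:rank},
$p$ has a rational zero if and only if $\cD_X$ is equivalent to a $(d_0+4r)$-CN. \qed

\section{Discussion}\label{sec:disc}

The two minimisation problems for a DCN behave very differently. A deterministic net must commit
each counter in advance to the demands that it will serve, and this leads to linear constraints.
A nondeterministic net can move in a cone that merely projects onto the reachable vectors, and
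finding the best such cone is a Diophantine problem.

Several questions remain open. First, we do not know the exact complexity of deterministic
minimisation. Our termination argument uses the recursive path ordering and gives no
Ackermannian upper bound to match Theorem~\ref{thm:hard}. Second, in Theorem~\ref{thm:h10} the
target dimension is part of the input. The theorem does not settle fixed target dimensions, nor
the case $d=k-1$, which is dimension-minimality as defined in~\cite{AASY}. Finally, our
constructions rely on acceptance by state. It would be interesting to minimise deterministic
VASS that accept only when all counters are zero.

\end{document}
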